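\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\floor#1{\lfloor #1 \rfloor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}


\title[A short proof of the CLT for the excited random walk]{A short proof of the central limit theorem for the excited random walk in dimension $d \geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the B\'erard--Ram\'{\i}rez law of large numbers and central limit theorem for the excited random walk on $\Z^d$, $d\geq 2$. The estimates on the range used in earlier proofs are replaced by one explicit submartingale.
\end{abstract}

\maketitle

\section{Introduction}

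Fix $p\in(1/2,1]$, and let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$. The excited random walk $(X_n)_{n\geq 0}$ starts at the origin and moves as a simple random walk, except when it leaves a site for the first time. On such a step, the increments $e_1$ and $-e_1$ have probabilities $p/d$ and $(1-p)/d$, while each of the other unit increments keeps its probability $1/(2d)$.

The model is due to Benjamini and Wilson~\cite{BW}, who showed that it is transient for $d\geq 2$, and that $\liminf n^{-1}X_n\cdot e_1>0$ a.s.\ for $d\geq 4$. Kozma~\cite{K3,K2} obtained the latter property for $d=3$ and $d=2$. B\'erard and Ram\'{\i}rez~\cite{BR} then established the following result, of which this note gives a new proof.

\begin{theorem}\label{t:main}
For every $d\geq 2$ and $p\in(1/2,1]$, there are constants $v,\sigma\in(0,\infty)$, depending only on $p$ and $d$, with the following properties.
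\begin{itemize}
\item[(i)] (Law of large numbers). Almost surely, $n^{-1}X_n\cdot e_1\to v$.
\item[(ii)] (Central limit theorem). The processes
$$t\mapsto n^{-1/2}\big(X_{\floor{nt}}\cdot e_1-v\floor{nt}\big)$$
converge in law, in the Skorokhod space, to a Brownian motion of variance $\sigma^2$.
\end{itemize}
\end{theorem}

The difficulty is to show that the drift collected in $n$ steps exceeds the fluctuations, which are of order $n^{1/2}$. Earlier proofs do so by bounding the range from below. In~\cite{BR}, the bound comes from a coupling with simple random walk and from the tan point estimates of~\cite{BW}, which draw on~\cite{BS}. Results of~\cite{BW} and~\cite{Z} are also needed there, to show that the walk has a positive probability of never backtracking. Menshikov, Popov, Ram\'{\i}rez and Vachkovskaia~\cite{MPRV} replaced tan points by a series of martingale estimates, valid for a much wider class of walks than the one treated here (see also~\cite{MP}).

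We estimate neither the range nor the local times. Instead, we add to $X_n\cdot e_1$ a small multiple of
$$\sum_i i^{-\alpha}\log\big(1+|X_n-z_i|^2\big),$$
where $z_1,z_2,\ldots$ are the sites visited up to time $n$, in order of discovery, and $\alpha$ is slightly less than $1$. The correction is $o(n^{1/2})$, but the corrected process has a positive drift at \emph{every} step. If the first $n$ steps are taken from $J$ distinct sites, its total drift is at least of order $J+nJ^{-\alpha}$, which is much larger than $n^{1/2}$ whatever $J$ is. One application of Azuma's inequality then gives transience, the positive probability of never backtracking, and the bound needed for the regeneration times. Apart from that inequality, we use only the classical limit theorems for i.i.d.\ sums.

The closest idea in the literature is to apply Dynkin's formula to a Green function with a fixed pole, and to note that each site perturbs the formula only once. It is used for centrally excited walks by Bou-Rabee, Nguyen, Peres and Singh~\cite{BNPS,N,S}. In particular, Nguyen~\cite[Section~2.2]{N}, adapting an argument of Bou-Rabee and Peres~\cite{BP}, bounds expected local times in this way, and his argument applies to the present model too. The new step here is to put a weighted pole at every visited site and to add the resulting potential to the first coordinate. This removes the passage from local times to the range and from the range to the displacement, and an explicit logarithm makes Green function estimates unnecessary. The renewal argument is the standard one of Sznitman and Zerner~\cite{SZ} and Sznitman~\cite{Sz}, as in~\cite{BR}. We include its proof.

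Section~\ref{s:not} fixes the notation. Section~\ref{s:ren} deduces Theorem~\ref{t:main} from a bound on the first regeneration time, and Section~\ref{s:tail} proves that bound.

\section{Notations}\label{s:not}

We write $\P$ for the law of the walk, $\F_n:=\sigma(X_0,\ldots,X_n)$, and $S_n:=X_n\cdot e_1$. We call $S_n$ the \emph{level} of the walk. The Euclidean norm is $|\cdot|$, and $e$ stands for one of the $2d$ unit vectors of $\Z^d$. All constants are deterministic and depend only on $p$ and $d$.

Let $I_n$ be the indicator of the event $X_n\notin\{X_0,\ldots,X_{n-1}\}$, so that $I_0=1$. The number of distinct sites visited up to time $n$ is $J_n:=I_0+\cdots+I_n$. We list these sites as $z_1,\ldots,z_{J_n}$, in order of first visit.

For $g:\Z^d\to\R$, put $\Delta g(x):=\frac1{2d}\sum_e\big(g(x+e)-g(x)\big)$. With $\gamma:=(2p-1)/(2d)\in(0,1/4]$, the transition rule reads
\begin{equation}\label{e:rule}
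\E\big[g(X_{n+1})-g(X_n)\,\big|\,\F_n\big]
=\Delta g(X_n)+\gamma I_n\big(g(X_n+e_1)-g(X_n-e_1)\big).
\end{equation}
The identity remains true if $g$ depends on $X_0,\ldots,X_n$.

\section{The renewal structure}\label{s:ren}

Let $D:=\inf\{n\geq0;\,S_n<0\}$ and $\delta:=\P(D=\infty)$. For $j\geq1$, let $T_j:=\inf\{n\geq0;\,S_n=j\}$. On $\{T_j<\infty\}$, define
$$X^{(j)}_n:=X_{T_j+n}-X_{T_j},\qquad D_j:=\inf\{n\geq0;\,X^{(j)}_n\cdot e_1<0\}.$$
We call $j\geq 1$ a \emph{regeneration level} if $T_j<\infty$ and $D_j=\infty$. Let $\kappa_k$ be the hitting time of the $k$-th regeneration level, or $\infty$ if there is no such level, and write $\kappa:=\kappa_1$.

Everything rests on the next statement, which is proved in Section~\ref{s:tail}.

\begin{prop}\label{p:tail}
We have $\delta>0$, and $\P(\kappa>n)$ decays faster than any power of $n$.
\end{prop}

The following lemma is the only result of this section used in that proof.

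\begin{lemma}\label{l:restart}
On $\{T_j<\infty\}$, and conditionally on $\F_{T_j}$, the path $X^{(j)}$ stopped at $D_j$ has the law of $X$ stopped at $D$.
\end{lemma}

\begin{proof}
The half-space $\{x\cdot e_1\geq j\}$ is unvisited before time $T_j$. As long as the walk stays in it, first visits for $X$ are therefore the same as first visits for $X^{(j)}$. So the two stopped paths have the same transition rule.
\end{proof}

Let $\Q:=\P(\,\cdot\mid D=\infty)$, and for $k\geq1$ put
$$\tau_k:=\kappa_{k+1}-\kappa_k,\qquad \xi_k:=S_{\kappa_{k+1}}-S_{\kappa_k}.$$

\begin{prop}\label{p:iid}
Under $\P$, all the $\kappa_k$ are a.s.\ finite, and the pairs $(\tau_k,\xi_k)_{k\geq1}$ are i.i.d., with the law of $(\kappa,S_\kappa)$ under $\Q$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:tail}, $\kappa$ is a.s.\ finite. Let $X':=(X_{\kappa+n}-X_\kappa)_{n\geq0}$. Fix a possible value $w=(w_0,\ldots,w_t)$ of $(X_0,\ldots,X_\kappa)$, and let $j:=w_t\cdot e_1$. The path $w$ first reaches level $j$ at time $t$. It has also fallen below each of the levels $1,\ldots,j-1$ after reaching it, since this cannot happen after time $\kappa$. Hence
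$$\{(X_0,\ldots,X_\kappa)=w\}=\{(X_0,\ldots,X_t)=w\}\cap\{D_j=\infty\}.$$
For a measurable set $B$ of paths, Lemma~\ref{l:restart} now gives
$$\P\big((X_0,\ldots,X_\kappa)=w,\ X'\in B\big)=\P\big((X_0,\ldots,X_t)=w\big)\,\delta\,\Q(B).$$
Thus $X'$ has law $\Q$ and is independent of $(X_0,\ldots,X_\kappa)$. The same holds under $\Q$, because $(X_0,\ldots,X_\kappa)$ determines whether $D=\infty$. The regeneration times of $X'$ are the $\kappa_{k+1}-\kappa_1$, $k\geq1$, so the result follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $1\leq\xi_1\leq\tau_1$ and $\E\tau_1^2\leq\delta^{-1}\E\kappa^2<\infty$. We may therefore set
$$v:=\frac{\E\xi_1}{\E\tau_1}\in(0,1],\qquad
\sigma^2:=\frac{\E\big[(\xi_1-v\tau_1)^2\big]}{\E\tau_1}<\infty.$$
To see that $\sigma>0$, we compare two beginnings of the walk, as in~\cite{BR}. By Lemma~\ref{l:restart}, with positive probability the first step is $e_1$ and $D_1=\infty$. Also with positive probability, the first two steps are $e_2,e_1$ and $D_1=\infty$. In both cases $D=\infty$. So $\xi_1-v\tau_1$ takes each of the distinct values $1-v$ and $1-2v$ with positive probability.

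Let $W_k:=\sum_{i=1}^k(\xi_i-v\tau_i)$, a centered random walk, and let $k(n)\leq n$ be the number of $k\geq1$ with $\kappa_{k+1}\leq n$. By the strong law of large numbers, $k(n)/n\to1/\E\tau_1$ a.s. Since $\E\tau_1^2<\infty$, the Borel--Cantelli lemma gives $\tau_k=o(k^{1/2})$ a.s. The increments of $S_n-vn$ are bounded by $2$, so
\begin{equation}\label{e:approx}
|S_n-vn-W_{k(n)}|\leq2\kappa_1+2\tau_{k(n)+1}=o(n^{1/2})\quad\text{a.s.}
\end{equation}
As $W_k/k\to0$ a.s., this proves (i).

By Donsker's theorem, $t\mapsto n^{-1/2}W_{\floor{nt}}$ converges in law to a Brownian motion of variance $\sigma^2\E\tau_1$. The time changes $t\mapsto k(\floor{nt})/n$ converge a.s., uniformly on compact sets, to the deterministic map $t\mapsto t/\E\tau_1$. Both limits are continuous, so the compositions converge in law to the composition of the limits~\cite[Section~14]{Bi}. That is, $t\mapsto n^{-1/2}W_{k(\floor{nt})}$ converges to a Brownian motion of variance $\sigma^2$. By~\eqref{e:approx}, its difference with the process in (ii) tends to $0$ a.s., uniformly on compact sets.
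\end{proof}

\section{The tail of $\kappa$}\label{s:tail}

\subsection{A subharmonic correction of the first coordinate}

Define
$$f(x):=\log_2(1+|x|^2),\qquad\alpha:=\frac{d+1}{d+2}.$$
The first lemma is where the assumption $d\geq2$ is essential.

\begin{lemma}\label{l:sub}
We have $\Delta f\geq0$ on $\Z^d$, and $\Delta f(0)=1$.
\end{lemma}

\begin{proof}
The value at $0$ is clear. For $x=(x_1,\ldots,x_d)$, let $s:=1+|x|^2$, so that $1+|x\pm e_i|^2=s+1\pm2x_i$. We use the inequality $\prod(1-a_i)\geq1-\sum a_i$ with $a_i=4x_i^2/(s+1)^2\in[0,1]$:
\begin{align*}
\prod_e\big(1+|x+e|^2\big)&=\prod_{i=1}^d\big((s+1)^2-4x_i^2\big)\\
&\geq(s+1)^{2d-2}\big((s+1)^2-4(s-1)\big)\\
&=(s+1)^{2d-4}\,(s^4+2s^2+8s+5)\ \geq\ s^{2d}.
\end{align*}
Taking logarithms gives $\Delta f(x)\geq0$.
\end{proof}

\begin{lemma}\label{l:lip}
There is a constant $K\in(0,\infty)$ such that, for all distinct $y_1,\ldots,y_k\in\Z^d$, all $x\in\Z^d$ and all $e$,
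$$\sum_{i=1}^k i^{-\alpha}\,|f(x+e-y_i)-f(x-y_i)|\leq K.$$
\end{lemma}

\begin{proof}
Young's inequality gives $ab\leq a^{(d+1)/d}+b^{d+1}$ for $a,b\geq0$. Since the $y_i$ are distinct, the sum is at most
$$\sum_{i\geq1}i^{-\alpha(d+1)/d}+\sum_{y\in\Z^d}|f(y+e)-f(y)|^{d+1}.$$
The first series converges because $\alpha>d/(d+1)$. The second converges because $|f(y+e)-f(y)|=O(1/|y|)$, by the mean value theorem.
\end{proof}

Let $\lambda:=1/(2K)$, and consider the $\F_n$-measurable function
$$h_n(x):=x\cdot e_1+\lambda\sum_{i=1}^{J_n}i^{-\alpha}f(x-z_i).$$
With $c:=\min(\lambda,\gamma)\leq1/4$, define
$$M_n:=h_n(X_n)-c\sum_{k=0}^{n-1}\big(I_k+J_k^{-\alpha}\big).$$

\begin{lemma}\label{l:M}
The process $(M_n)_{n\geq0}$ is a submartingale with $M_0=0$ and $|M_{n+1}-M_n|\leq2$. Moreover, $M_{n+1}\geq M_n$ whenever $X_{n+1}=X_n+e_1$.
\end{lemma}

\begin{proof}
Since $f(0)=0$, we have $M_0=0$. For the same reason $h_{n+1}(X_{n+1})=h_n(X_{n+1})$: if $h_{n+1}$ has one more term than $h_n$, that term is centered at $X_{n+1}$ and vanishes there. Therefore
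\begin{equation}\label{e:incr}
M_{n+1}-M_n=h_n(X_{n+1})-h_n(X_n)-c\big(I_n+J_n^{-\alpha}\big),
\end{equation}
where $0\leq c(I_n+J_n^{-\alpha})\leq1/2$. By Lemma~\ref{l:lip}, for all $x$ and $e$,
\begin{equation}\label{e:grad}
|h_n(x+e)-h_n(x)|\leq\tfrac32,\qquad h_n(x+e_1)-h_n(x)\geq\tfrac12.
\end{equation}
This proves both claims on the increments.

Since $X_n$ is one of $z_1,\ldots,z_{J_n}$, Lemma~\ref{l:sub} gives $\Delta h_n(X_n)\geq\lambda J_n^{-\alpha}$. By~\eqref{e:grad}, $h_n(X_n+e_1)-h_n(X_n-e_1)\geq1$. So~\eqref{e:rule} yields
$$\E\big[h_n(X_{n+1})-h_n(X_n)\,\big|\,\F_n\big]\geq\lambda J_n^{-\alpha}+\gamma I_n,$$
and the conditional mean of~\eqref{e:incr} is nonnegative.
\end{proof}

\subsection{The displacement of the walk}

We use Azuma's inequality~\cite{A} in the following form. If $(Z_k)_{k\geq0}$ is a submartingale with $|Z_{k+1}-Z_k|\leq2$, then
\begin{equation}\label{e:azuma}
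\P(Z_k-Z_0\leq-u)\leq\exp\big(-u^2/(8k)\big),\qquad u>0,\ k\geq1.
\end{equation}
(For $\theta>0$, convexity bounds the conditional mean of $\exp(-\theta(Z_{k+1}-Z_k))$ by $\cosh2\theta\leq\exp(2\theta^2)$. Apply Markov's inequality with $\theta=u/(4k)$.)

For $N\geq0$, let $E_N$ be the event that the first $N$ steps all equal $e_1$. It has probability $(p/d)^N$, and $E_0$ is the sure event.

\begin{lemma}\label{l:disp}
There are constants $\epsilon>0$ and $n_0$ such that, for all $N\geq0$ and $n>\max(N,n_0)$,
$$\P\big(S_n\leq n^{1/2}\,\big|\,E_N\big)\leq\exp(-n^\epsilon).$$
\end{lemma}

\begin{proof}
Let $\beta:=1/(1+\alpha)$, and note that $1-\alpha<1/2<\beta$. For $n\geq1$, and on every trajectory,
$$\sum_{k=0}^{n-1}\big(I_k+J_k^{-\alpha}\big)\geq J_{n-1}+nJ_{n-1}^{-\alpha}\geq n^\beta.$$
Indeed, if $J_{n-1}<n^\beta$, then $nJ_{n-1}^{-\alpha}>n^{1-\alpha\beta}=n^\beta$. On the other hand, $J_n\leq n+1$ and $|X_n-z_i|\leq n$ for $i\leq J_n$, so
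$$h_n(X_n)-S_n\leq\lambda\log_2(1+n^2)\sum_{i=1}^{n+1}i^{-\alpha}=O(n^{1-\alpha}\log n).$$
Hence there is a constant $n_0$ such that, for $n>n_0$,
$$S_n\leq n^{1/2}\quad\Longrightarrow\quad M_n\leq2n^{1/2}-cn^\beta\leq-\tfrac12cn^\beta.$$
By Lemma~\ref{l:M}, $M_N\geq0$ on $E_N$. Since $E_N\in\F_N$, the process $(M_{N+k})_{k\geq0}$ is still a submartingale under $\P(\,\cdot\mid E_N)$. By~\eqref{e:azuma},
$$\P\big(S_n\leq n^{1/2}\,\big|\,E_N\big)\leq\P\big(M_n-M_N\leq-\tfrac12cn^\beta\,\big|\,E_N\big)\leq\exp\big(-c^2n^{2\beta-1}/32\big).$$
It remains to fix $\epsilon\in(0,2\beta-1)$ and to enlarge $n_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:tail}}

Choose $N\geq n_0$ such that $\sum_{n>N}\exp(-n^\epsilon)\leq1/2$. We have $D>N$ on $E_N$, and $D=n$ implies $S_n<0$. Lemma~\ref{l:disp} thus gives $\P(D<\infty\mid E_N)\leq1/2$, whence
$$\delta\geq\tfrac12(p/d)^N>0.$$

Now use Lemma~\ref{l:disp} with $N=0$. By the Borel--Cantelli lemma, $S_n\to+\infty$ a.s., so every $T_j$ is a.s.\ finite. Moreover, for $m>n_0$,
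\begin{equation}\label{e:late}
\P(m\leq D<\infty)\leq\sum_{k\geq m}\exp(-k^\epsilon).
\end{equation}

Let $n$ be large enough that $m:=\floor{n^{1/4}}>n_0$. We look for a regeneration level among $m,2m,\ldots,m^2$. For $1\leq i\leq m$, let
$$G_i:=\{X^{(im)}\text{ reaches level $-1$ before level }m\},\qquad H_i:=\{m\leq D_{im}<\infty\}.$$
If $im$ is not a regeneration level, then $G_i$ or $H_i$ occurs, because reaching level $m$ takes at least $m$ steps. If one of these $m$ levels is a regeneration level and $S_n>n^{1/2}\geq m^2$, then $\kappa\leq T_{m^2}\leq n$. Consequently,
$$\P(\kappa>n)\leq\P(S_n\leq n^{1/2})+\P(G_1\cap\cdots\cap G_m)+\sum_{i=1}^m\P(H_i).$$
By Lemma~\ref{l:restart}, $\P(H_i)=\P(m\leq D<\infty)$ and $\P(G_i\mid\F_{T_{im}})\leq1-\delta$. Since $G_i\in\F_{T_{(i+1)m}}$, successive conditioning bounds the middle term by $(1-\delta)^m$. With Lemma~\ref{l:disp} and~\eqref{e:late}, we obtain
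$$\P(\kappa>n)\leq\exp(-n^\epsilon)+(1-\delta)^m+m\sum_{k\geq m}\exp(-k^\epsilon).$$
As $m=\floor{n^{1/4}}$, each term decays faster than any power of $n$. \qed

\end{document}
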